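\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Jt}{J^{\mathrm t}}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Torsion points on $X_0(N)$ and Frobenius at $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A complex curve of genus at least two, placed inside its Jacobian, passes
through only finitely many points of finite order. This is Raynaud's theorem
\cite{Ra}, formerly the Manin--Mumford conjecture. Listing the points is a
separate problem. It was solved for the Fermat curves by Coleman, Tamagawa and
Tzermias \cite{CTT}. For the modular curves of prime level, the answer was
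conjectured by Coleman, Kaskel and Ribet \cite{CKR} and proved independently
by Baker \cite{Ba} and Tamagawa \cite{Ta}.

Shorter proofs in the modular case were later given by Ribet and Kim \cite{RK}
and by Baker and Ribet \cite{BR}. Both show that a torsion point on $X_0(N)$,
other than a hyperelliptic branch point, is unramified at $N$. Both then
invoke Ribet's theorem \cite{Ri2} that the torsion of $J_0(N)$ unramified at
$N$ is the kernel of the Eisenstein ideal. That theorem rests on level
lowering \cite{Ri1}, on Tate's theorem about mod~$2$ representations, and on
Mazur's work \cite{Ma}.

The proof given here needs neither level lowering, nor Tate's theorem, nor the
results of \cite{Ri2}. It comes from one observation. A Frobenius element at
$N$ acts on unramified torsion as $-Nw$, where $w$ is the Atkin--Lehner
involution. Comparing this with the Eichler--Shimura relation shows that it
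also acts as $-w$, and for a point of the curve this is a linear equivalence
between divisors of degree two. That settles all levels but seven, and each of
those requires one Hecke polynomial. From the theory of the Eisenstein ideal
we keep only the first two theorems of \cite{Ma}, on rational and on
$\mu$-type torsion. The idea of playing a scalar Frobenius against the
determinant is that of Mazur's principle (\cite{Ri1}, Theorem 6.1). That
principle says nothing at primes dividing $N-1$; the point here is that, with
seven exceptions, these primes never have to be examined. We do not recover
the classification in \cite{RK} of all the almost rational torsion points of
$J_0(N)$, which the present route bypasses.

To state the theorem, fix a prime $N\geq 23$, so that $X=X_0(N)$ has genus
$g\geq 2$. Its cusps $0$ and $\infty$ are rational and are exchanged by $w$.
Embed $X$ in $J=J_0(N)$ by $P\mapsto [P]-[\infty]$, and call $P$ a torsion
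point if its image has finite order. The class $c=[0]-[\infty]$ has order
$$n=\mbox{the numerator of }(N-1)/12$$
(\cite{Ma}, II.11), so both cusps are torsion points. Note that $n\geq 3$.

By a {\em branch point} we mean a ramification point of a map
$X\to\mathbf{P}^1$ of degree two; there are none unless $X$ is hyperelliptic.
The quotient $X^+=X/w$ has genus zero exactly for
$$N=23,\ 29,\ 31,\ 41,\ 47,\ 59,\ 71$$
\cite{Og1}. At these levels a branch point $P$ satisfies
$2[P]\sim[0]+[\infty]$, and so it too is torsion. The formulation in \cite{RK}
is obtained from the following one by discarding the Weierstrass points, which
include the branch points but not the cusps \cite{Og2}.

\begin{thm}[Baker, Tamagawa]
If $X^+$ has positive genus, the torsion points of $X(\Qbar)$ are $0$ and
$\infty$. If $X^+$ has genus zero, they are $0$, $\infty$ and the branch
points.
\end{thm}

\section{Divisors of degree two}

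Write $G=\Gal(\Qbar/\Q)$. Two elementary lemmas turn relations in $J$ into
statements about $X$. The first is the principle behind Ribet's almost
rational points, and is common to the earlier proofs (see \cite{RK}, Section 1,
and \cite{BR}, Section 2).

\begin{lem}
Let $P\in X(\Qbar)$ be a point which is not a branch point, and let $x$ be its
image in $J$.

(a) If $2[P]\sim[Q]+[R]$, then $Q=R=P$.

(b) If $\sigma\in G$ and $(\sigma-1)^2x=0$, then $\sigma x=x$.
\end{lem}

{\em Proof.} If (a) failed, there would be a non-constant function with
divisor $[Q]+[R]-2[P]$. It cannot have degree one, since $g>0$. So it has
degree two and a double pole at $P$, which makes $P$ a branch point. In (b) we
have $\sigma x+\sigma^{-1}x=2x$, that is,
$2[P]\sim[\sigma P]+[\sigma^{-1}P]$, and (a) applies. \done

\begin{lem}
If $[0]+[\infty]$ is linearly equivalent to a different effective divisor,
then $X^+$ has genus zero.
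\end{lem}

{\em Proof.} By Riemann--Roch, the hypothesis implies that every holomorphic
differential vanishing at $\infty$ also vanishes at $0$. For cusp forms $f$ of
weight two, this says that $a_1(f)=0$ implies $a_1(wf)=0$. As $N$ is prime,
the normalized newforms are a basis of the cusp forms, and each is an
eigenvector of $w$. If two of them had opposite signs, their difference $f$
would have $a_1(f)=0$ and $a_1(wf)=\pm2$. Hence $w$ acts on differentials by a
single sign, and $X^+$ has genus $0$ or $g$. The Riemann--Hurwitz formula
excludes $g$. \done

\section{Background on the modular Jacobian}

Let $\T$ be the commutative ring of endomorphisms of $J$ generated by $w$ and
the Hecke operators $T_p$ for primes $p\neq N$. Its action commutes with that
of $G$. Let $\chi:G\to\hat{\Z}^*$ be the cyclotomic character. Fix a
decomposition group at $N$, with inertia subgroup $I$, and an arithmetic
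Frobenius element $\varphi$ in it. Let $C$ be the group generated by $c$. On
$C$ we have $w=-1$ and $T_p=p+1$. Let $\Sigma\simeq\mu_n$ be the Shimura
subgroup, the kernel of $J_0(N)\to J_1(N)$.

Here are the results that we quote.

\medskip
(1) {\em The Eichler--Shimura relation.} The variety $J$ has good reduction
outside $N$. For $p\nmid rN$, a Frobenius element $\sigma$ at $p$ satisfies
$\sigma+p\sigma^{-1}=T_p$ on $J[r]$. By Chebotarev's theorem, it follows that
for every $\sigma\in G$ and $r\geq1$ there is a prime $p\nmid rN$ with
$$\sigma+\chi(\sigma)\sigma^{-1}=T_p\ \mbox{ on }J[r],
\qquad \chi(\sigma)\equiv p \pmod r .$$
In particular, $\sigma+\chi(\sigma)\sigma^{-1}$ commutes with $G$ on
$J_{\tor}$.

\medskip
(2) {\em The reduction at $N$.} The fiber at $N$ of the N\'eron model of $J$
is an extension of a finite group $\Phi$ by a torus. Let $Y$ be the character
group of the torus. Then $Y\otimes\Q$ is free of rank one over $\T\otimes\Q$,
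the group $I$ acts trivially on $Y$, and $\varphi$ acts on $Y$ as $-w$
(\cite{Ma}, Appendix; \cite{Ri1}, Section 3). For each $r\geq 1$ there is an
exact sequence
$$0\to\Hom(Y,\mu_r)\to J[r]\to Y/rY\to0,$$
compatible with $\T$ and with the decomposition group (\cite{Gr}, 11.6). Let
$\Jt\subset J_{\tor}$ be the union of the groups $\Hom(Y,\mu_r)$. Thus $I$
acts on $\Jt$ through $\chi$, and trivially on $J_{\tor}/\Jt$. A torsion point
fixed by $I$ has an image in $\Phi$, and this image is zero exactly when the
point lies in $\Jt$.

\medskip
(3) {\em The component group.} Both $C$ and $\Sigma$ map isomorphically onto
$\Phi$ (\cite{Ma}, Appendix and Prop.~II.11.9). So both meet $\Jt$ trivially,
and
$$J_{\tor}^{\,I}=C\oplus(\Jt)^I .$$
This group has no element of order $N$, because $N\nmid n$ and $I$ acts
non-trivially on $\mu_N$.

\medskip
(4) {\em Mazur's theorems.} The torsion subgroup of $J(\Q)$ is $C$, and the
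largest subgroup of $\mu$-type in $J$ is $\Sigma$ (\cite{Ma}, Theorems 1 and
2). Thus, for $\ell$ prime, a Galois submodule of $J$ isomorphic to $\Z/\ell$
or to $\mu_\ell$ lies in $C$ or in $\Sigma$.

\medskip
The remaining two facts are used only when $X^+$ has genus zero.

\medskip
(5) {\em The regular model.} Over the maximal unramified extension of $\Z_N$,
the curve $X$ has a regular semistable model. Its dual graph consists of paths
$v_0,\dots,v_e$ of lengths $e\leq3$, joining the component of $\infty$ to the
component of $0$. The group $\Phi$ is the group of divisors of degree zero on
this graph modulo the image of the Laplacian (\cite{Ma}, Appendix). Along a
path we have $v_{i+1}-v_i=v_i-v_{i-1}$ in $\Phi$, so
$e(v_i-v_0)=i(v_e-v_0)$. Consequently, if $x\in J$ is the image of a rational
point of $X$, then one of
$$x,\qquad x-c,\qquad 2x-c,\qquad 3x-c,\qquad 3x-2c$$
maps to zero in $\Phi$.

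\medskip
(6) {\em Seven Hecke polynomials.} The table gives an element $t\in\T$ and its
characteristic polynomial $f$ on cusp forms of weight two. By (2), this is
also its characteristic polynomial on $Y$.
$$\begin{array}{c|c|c|l|l}
N&n&t&f(z)&\mbox{disc}(f)\\ \hline
23&11&T_2&z^2+z-1&5\\
29&7&T_2+1&z^2-2&2^3\\
31&5&T_2-3&z^2+5z+5&5\\
41&10&T_3&z^3-4z+2&2^2\cdot37\\
47&23&T_2&z^4-z^3-5z^2+5z-1&19\cdot103\\
59&29&T_2+T_3&z^5+2z^4-13z^3+9z^2+2z-2&2^3\cdot31\cdot557\\
71&35&T_2&(z^3+z^2-4z-3)(z^3-5z+3)&3^4\cdot257^2
\end{array}$$
The entries come from the coefficients $a_2$ and $a_3$ of the newforms, for
which see the tables \cite{St}. For $N=59$ these coefficients satisfy
$a_2^5-9a_2^3+2a_2^2+16a_2-8=0$ and $4a_3=-a_2^4+5a_2^2-2a_2$.

\medskip
The group $\Jt$ is defined locally at $N$ and is not stable under $G$. The
next lemma restricts the subgroups of it that are. Its proof is the standard
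treatment of one-dimensional constituents, as in \cite{Ma}, II.14. (Ribet has
announced a determination of all the torsion of $J$ over $\Q^{\mathrm{ab}}$;
see the introduction to \cite{OY}. We do not use it.)

\begin{lem}
Let $W\subset\Jt$ be a finite $G$-stable subgroup on which $G$ acts through an
abelian quotient. Then $W=0$.
\end{lem}

{\em Proof.} Suppose not, and let $V\subset W$ be a simple $G$-submodule,
killed by the prime $\ell$. Since the action is abelian, $V$ is a line over a
finite field of characteristic $\ell$, on which $G$ acts by a character
$\alpha$. This character is unramified outside $\ell$, by good reduction away
from $N$ and because $V\subset\Jt$. Its order is prime to $\ell$, so by the
Kronecker--Weber theorem it is a power of $\chi$ mod $\ell$. Being simple, $V$
then has order $\ell$.

If $\ell=N$, then $\alpha=\chi$, because $I$ acts on $\Jt$ through $\chi$. If
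$\ell\neq N$, then $V$ extends to a finite flat group scheme of order $\ell$
over $\Z_\ell$, and the classification of Tate and Oort \cite{TO} gives
$\alpha=1$ or $\chi$. By (4), $V$ lies in $C$ or in $\Sigma$. This contradicts
(3). \done

\section{Proof of the Baker--Tamagawa theorem}

Let $P\in X(\Qbar)$ be a torsion point which is not a branch point. Let $x$ be
its image in $J$, and let $M=\T[G]x$, a finite group. We write $M_\ell$ for
its $\ell$-primary part. Lemma 1(b), applied to each conjugate of $P$, gives
$$\mbox{if $\sigma\in G$ and $(\sigma-1)^2M=0$, then $\sigma$ acts trivially
on $M$.}\eqno(*)$$
Everything will follow from the next statement.

\begin{thm}
The module $M$ is unramified at $N$ and is killed by $N-1$, and $\varphi$ acts
on it as $-w$.
\end{thm}

We deduce Theorem 1 before proving this. The main task is to show that $P$ is
a cusp.

\medskip
{\em First case: $X^+$ has positive genus.} The equation $\varphi x+wx=0$
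reads
$$[\varphi P]+[wP]\sim[\infty]+[0].$$
By Lemma 2 the two divisors are equal. So $P$ is a cusp.

\medskip
{\em Second case: $X^+$ has genus zero.} We claim that $\Jt$ contains no
non-zero $\T[G]$-module $V$ killed by $N-1$. We may assume that $V$ is killed
by a prime $\ell\mid N-1$, so that $V\subset\Hom(Y,\mu_\ell)$.

Take $t$ and $f$ from (6). The eigenspaces of $t$ on
$\Hom(Y,\mu_\ell)\otimes\overline{\F}_\ell$ are lines. This is clear if
$\ell\nmid\mbox{disc}(f)$. Otherwise $(N,\ell)$ is $(29,2)$, $(31,5)$,
$(41,2)$ or $(59,2)$. In these cases $0$ is the only multiple root of $f$ mod
$\ell$, and the kernel of $t$ is a line because $Y/tY$ has order
$|f(0)|=\ell$. It follows that $V$ is a cyclic $\F_\ell[t]$-module. Each
element of $G$ commutes with $t$, and so acts on $V$ as a polynomial in $t$.
Lemma 3 now proves the claim.

By Theorem 2 and (3), we have $M\subset C+\Jt$. The operators $n$ and
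$T_p-p-1$ kill $C$, so they carry $M$ into $\Jt$. By the claim they kill $M$.
Thus (1) gives
$$(\sigma-1)(\sigma-\chi(\sigma))M=0\qquad\mbox{for all }\sigma\in G,$$
and by $(*)$ the action on $M$ factors through $\Gal(\Q(\mu_n)/\Q)$.

At the seven levels, $n$ is squarefree and prime to $3$. Since $M_\ell$ is
unramified outside $\ell$, the group $G$ acts on it through the cyclic group
$\Gal(\Q(\mu_\ell)/\Q)$. This group is trivial if $\ell=2$. If $\ell$ is odd,
a generator $\sigma$ has $\chi(\sigma)\not\equiv1$ mod $\ell$, so the last
display splits $M_\ell$ into a trivial part and a cyclotomic part. Hence
$x=x_0+x_1$, where $x_0$ is rational, $x_1$ has odd order, and $G$ acts on
$x_1$ through $\chi$. As in \cite{RK}, Lemma 3, choose $\sigma,\tau\in G$ with
$\chi(\sigma)\equiv-1$ and $\chi(\tau)\equiv3$ mod $n$. Then
$\sigma x+\tau x=2x$, so $\sigma x=x$ by Lemma 1(a). This gives $2x_1=0$, and
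so $x_1=0$.

Now $x$ is rational, and therefore lies in $C$ by (4). It is known that the
cusps are the only points of $X$ in $C$ \cite{CKR}; at our levels the argument
takes a few lines. Since $C$ injects into $\Phi$, one of the five classes in
(5) is zero in $J$. If it is $x$ or $x-c$, then $P$ is a cusp. If it is
$2x-c$, then $2[P]\sim[0]+[\infty]$, contrary to Lemma 1(a). In the other two
cases there is a cusp $R$ with
$$3[P]\sim[0]+[\infty]+[R]\sim[P]+[wP]+[R],$$
the second equivalence holding because $X^+$ has genus zero. Lemma 1(a) then
gives $P=R$.

\medskip
{\em The branch points.} We saw in the introduction that these are torsion
when $X^+$ has genus zero. Conversely, let $Q$ be a torsion branch point, and
let $h$ be the hyperelliptic involution. If $h$ fixed $\infty$, it would also
fix $0=w\infty$, and we would have $2c=0$, although $n\geq3$. So $h\infty$
differs from $\infty$ and is not a branch point. It is torsion, because
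$[\infty]+[h\infty]\sim2[Q]$. By what has just been proved, $h\infty=0$, and
Lemma 2 shows that $X^+$ has genus zero. This completes the deduction of
Theorem 1. \done

{\em Proof of Theorem 2.} We begin with inertia, where the first steps follow
Tamagawa (see \cite{BR}, Section 3). By (2),
$$(\sigma-\chi(\sigma))(\tau-1)M=0\qquad\mbox{for all }\sigma,\tau\in I.
\eqno(**)$$
Taking $\sigma=\tau$ and using $(*)$, we see that $I\cap\ker\chi$ acts
trivially on $M$. So $I$ acts through an abelian quotient, and the two factors
in $(**)$ may be exchanged. Hence $(\sigma-\chi(\sigma))M_N$ is fixed by $I$,
and is zero by (3). In other words, $I$ acts on $M_N$ through $\chi$.

The twist of $M_N$ by $\chi^{-1}$ is then unramified at every prime, so by
Minkowski's theorem all of $G$ acts on $M_N$ through $\chi$. If $\sigma\in I$
has $\chi(\sigma)\equiv2$ mod $N$, then $M_N=(\sigma-1)M_N\subset\Jt$. Lemma 3
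gives $M_N=0$. Now $M$ has order prime to $N$, so $\chi(\sigma)$ acts on it as
$1$ for every $\sigma\in I$. By $(**)$ and $(*)$, $M$ is unramified at $N$.

We turn to Frobenius. By (3), $M\subset C\oplus(\Jt)^I$. The points of
$(\Jt)^I$ have order prime to $N$, so $\varphi$ acts on them as $-Nw$, by (2).
The same formula holds on $C$, where $\varphi$, $-w$ and $N$ all act as the
identity. Therefore
$$\varphi=-Nw\quad\mbox{and}\quad\chi(\varphi)=N\qquad\mbox{on }M.$$
Let $\sigma\in G$, and apply (1) to $\sigma$ and to $\varphi\sigma$. We find
that the two operators
$$\sigma+\chi(\sigma)\sigma^{-1}\qquad\mbox{and}\qquad
\varphi\sigma+\chi(\varphi\sigma)(\varphi\sigma)^{-1}
=-w\bigl(N\sigma+\chi(\sigma)\sigma^{-1}\bigr)$$
on $M$ commute with $G$. Multiply the second by $-w$ and subtract the first.
The result is $(N-1)\sigma$, which therefore commutes with $G$ as well. This
says that $G$ acts on $(N-1)M$ through an abelian quotient. But $N-1$ kills
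$C$, so $(N-1)M\subset\Jt$. By Lemma 3, $(N-1)M=0$, and hence
$\varphi=-Nw=-w$ on $M$. \done

\end{document}
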